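\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}
\newcommand{\on}{\operatorname}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\gf}{\mathfrak g}
\newcommand{\tf}{\mathfrak t}
\newcommand{\af}{\mathfrak a}
\newcommand{\Cam}{\mathbf{Cam}}
\newcommand{\Higgs}{\on{Higgs}}
\newcommand{\Ap}{\on{Ap}}
\newcommand{\End}{\on{End}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Spec}{\on{Spec}}
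\newcommand{\gr}{\on{gr}}
\newcommand{\ev}{\on{ev}}
\newcommand{\pa}{\partial}
\newcommand{\pr}[2]{\langle #1,\check{#2}\rangle}
\newcommand{\pri}[2]{\langle #1,\check\alpha_{#2}\rangle}

\title{The gerbe of Higgs bundles over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

This paper carries the abelianization theorem of Donagi and Gaitsgory \cite{DG} from the complex numbers to an arbitrary base scheme. Their theorem says that the Higgs bundles with a fixed cameral cover form a gerbe under a commutative group, and it identifies this gerbe with a category of twisted equivariant torus bundles. We show that the gerbe exists, and we determine it, for every split reductive group $G$ and in every characteristic. Bad primes, torsion primes and the prime $2$ are all allowed.

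The main difficulty is that there is no longer a local model for a cameral cover, and no Kostant section to produce Higgs bundles from. We define cameral covers by three axioms on Demazure operators, and prove that every cover satisfying them comes locally from a Higgs bundle, in essentially one way.

\subsection{Abelianization in small characteristic}
In \cite{DG} a cameral cover is one that is locally pulled back from $\tf\to\tf/W$. This definition cannot be kept. For $SL(2)$ in characteristic $2$ the Weyl group acts trivially on $\tf$. At a torsion prime, the scheme of Borel subalgebras containing a regular nilpotent element need not embed in $\tf$.

What survives is the system of double covers $Y\to Y_i$, one for each simple root. We regard such a system as a scheme-theoretic Coxeter complex. A Higgs bundle is then a $G$-bundle together with an ``apartment'': a map from $Y$ to the flag bundle which embeds the fibers of $Y\to Y_i$ in the lines of type $i$.

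\subsection{Outline of the results}
Theorem \ref{cam} says that the stack of cameral covers is smooth over $\ZZ$, and that the ramification divisors of its universal cover meet properly. We call covers with the latter property transversal. Theorem \ref{first} says that, for any cameral cover $Y$ of any scheme, the Higgs bundles with cover $Y$ form a gerbe under a flat commutative group scheme $\cT_Y$, built from $Y$ and the maximal torus $T$.

Our main result, Theorem \ref{second}, identifies the gerbe. It is enough to do so when the derived group of $G$ is simply connected, since the general gerbe is induced from that case. For transversal covers, and so for the universal one, Higgs bundles are exactly the twisted and shifted $W$-equivariant $T$-bundles of \cite{DG}. The same holds for all generically unramified covers, with one exception: type $G_2$ in characteristic $2$. We prove that the statement is false in that case. Outside it, Theorem \ref{third} gives equations for $\cT_Y$, and a description by line bundles, for arbitrary covers. In the exceptional case we describe the gerbe of a non-transversal cover only as a pull-back of the universal one.

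\subsection{Some examples and applications}
Every regular element of $\gf$ or of $G$, in any characteristic, defines a Higgs bundle in our sense (Proposition \ref{regular}). We obtain an abelianization of regular Higgs fields, additive or multiplicative, over any base (Corollary \ref{values}). This covers, for instance, $E_8$ at $2$, $3$ and $5$. Over $\mathbb C$ we recover the gerbe of \cite{DG}. Even there our class of covers is larger, because inertia groups need not be parabolic.

\subsection{Some history}
Cameral covers were introduced by Donagi \cite{Do}. Abelianization for general groups was studied by Faltings \cite{Fa} and Scognamillo \cite{Sc}, and given its categorical form in \cite{DG}. Ng\^o \cite{Ng} and Chen and Zhu \cite{CZ} developed the theory in characteristic prime to $|W|$, and Riche \cite{Ri} constructed the regular centralizer under weaker hypotheses. The most general earlier result known to us is that of Bouthier and \v Cesnavi\v cius \cite[Theorem 4.2.8]{BC}: $[\gf^{reg}/G]$ is a gerbe over the adjoint quotient when no residue characteristic is a torsion prime of the root datum.

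Cotner \cite{Co} proved flatness and commutativity for centralizers of strongly regular group elements, when the order of the fundamental group of the derived group is invertible. Multiplicative versions of the cameral description of the regular centralizer appear in \cite{Wa,JY}. Extensions in other directions, to real groups and to sheets, are in \cite{GP,Fr}.

We borrow several ideas. Apartments as thin subcomplexes come from Tits \cite{Ti}. The operator calculus is that of Demazure \cite{De1} and Kostant and Kumar \cite{KK}; for its relation to descent see \cite{Lo}. The link between regular zero schemes and cohomology rings is due to Akyildiz and Carrell \cite{AC}. Comparing group schemes in codimension one is the method of \cite{DG,BFM}. Our flatness argument is modeled on Peterson's description of the homology of the affine Grassmannian by the affine nil-Hecke ring; see \cite{YZ} for the relation of this homology to integral centralizers. The ring $P$ of Section \ref{flat} is a twisted form of the Demazure envelope studied by Gannon and Ginzburg \cite{GG}.

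\subsection{Notation}
We fix a pinned split reductive group $G$ over $\ZZ$, with torus $T$, normalizer $N$, Weyl group $W$, weight lattice $\Lambda$, roots $\Phi$ and simple roots $\alpha_i$, $i\in I$. The order of $s_is_j$ is $m_{ij}$. The Borel subgroup $B$ has the negative roots. For $J\subset I$ we have the usual $W_J$, $\Phi_J$, $M_J\subset P_J$, and we put $\cB=G/B$, $\cP_J=G/P_J$. The fibers of $\cB\to\cP_i$ are the \emph{$i$-lines}. The line bundle $L_\lambda$ has degree $\pri\lambda i$ on them, and its pull-backs have the same name. Weyl groups act on rings on the left and on their spectra on the right. The letter $k$ denotes an algebraically closed field. Gerbes and torsors are fppf.

\part{Main results}

\section{Cameral covers and Higgs bundles}

\subsection{Panels}
Let $Y\to X$ be finite locally free of degree $|W|$. A \emph{panel structure} on $Y$ consists of factorizations $Y\xrightarrow{q_i}Y_i\to X$, $i\in I$, with $q_i$ finite locally free of degree $2$. The fibers of $q_i$ are the \emph{$i$-panels}.

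Locally on $X$, write $R$, $A_i$, $A$ for the rings of $X$, $Y_i$, $Y$, and choose $x_i$ with $A=A_i\oplus A_ix_i$. Put
\[\pa_i(a+bx_i)=b,\qquad s_i=\on{Tr}_{A/A_i}-1,\qquad f_i=x_i-s_ix_i .\]
Then $s_i$ is a ring involution, and
\begin{equation}\label{leib}
s_i=1-f_i\pa_i,\qquad \pa_i(ab)=\pa_i(a)b+s_i(a)\pa_i(b),\qquad \pa_if_i=2 .
\end{equation}
The ring $\cH_i:=\End_{A_i}(A)=A\oplus A\pa_i$ and the ramification scheme $D_i=\{f_i=0\}$ do not depend on $x_i$.

\begin{defn}
A cameral cover is such a $Y$, with a panel structure satisfying:
\begin{itemize}
\item[(C1)] $\cH_i\cH_j\cH_i\cdots=\cH_j\cH_i\cH_j\cdots$, with $m_{ij}$ factors on each side.
\item[(C2)] The $\cH_i$ generate the ring $\End_R(A)$.
\item[(C3)] If a short $\alpha_i$ and a long $\alpha_j$ are joined by a multiple bond, then $A=A_j+f_iA$. Equivalently, $D_i$ contains no geometric $j$-panel.
\end{itemize}
\end{defn}

\subsection{}\label{basis}
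For a reduced word $w=s_{i_1}\cdots s_{i_l}$ put $\cH_w=\cH_{i_1}\cdots\cH_{i_l}$ and $\pa_w=\pa_{i_1}\cdots\pa_{i_l}$. By (C1), $\cH_w$ is independent of the word, and every product of $\cH_i$'s is some $\cH_w$. Moreover $\cH_w=A\pa_w+\cH_{<w}$, where $\cH_{<w}=\sum_{v<w}\cH_v$. Since $\End_R(A)$ has rank $|W|$ over $A$, (C2) shows that \emph{the $\pa_w$ form an $A$-basis of $\End_R(A)$}, for any choice of words.

For an arbitrary panel structure this basis property is an open condition, and so is (C3). Where the basis property holds, (C2) holds, and (C1) is a closed condition, since it equates direct summands of equal rank. So cameral covers form an algebraic stack $\Cam$ of finite type over $\ZZ$.

\begin{prop}\label{action}
Let $Y$ be a cameral cover.

(a) The $s_i$ define an action of $W$. If $w\alpha_i=\alpha_j$, then $w(A_i)=A_j$.

(b) For $J\subset I$ put $A_J=\bigcap_{j\in J}A_j$ and $Y_J=\Spec A_J$. Then $Y\to Y_J$ is a cameral cover for $M_J$.
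\end{prop}

The proof is in Section \ref{structure}. By (a), each root $\alpha=w\alpha_i$ has well-defined $A_\alpha=w(A_i)$, $\cH_\alpha$ and $D_\alpha$. We put $f_\alpha=w(f_i)$ and $\pa_\alpha=w\pa_iw^{-1}$.

\subsection{}
Let $X^\circ\subset X$ be the complement of the image of $\bigcup D_\alpha$, and $Y^\circ$ its preimage. We call $Y$ \emph{generically unramified} if $X$ is locally noetherian and no $f_\alpha$ is a zero divisor. We call it \emph{transversal} if, in addition, $(f_\alpha,f_\beta)$ is a regular sequence along $D_\alpha\cap D_\beta$ whenever $\alpha\ne\pm\beta$.

\begin{thm}\label{cam}
The stack $\Cam$ is smooth over $\ZZ$, and its universal cover is transversal.
\end{thm}

\begin{defn}
A Higgs bundle with cameral cover $Y$ is a $G$-bundle $E$ on $X$ with an \emph{apartment}. This is an $X$-morphism $\iota:Y\to E/B$ such that, for each $i$, the map $Y\to E/P_i$ factors through $Y_i$, and $Y\to Y_i\times_{E/P_i}E/B$ is a closed embedding.
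\end{defn}

An apartment induces maps $Y_J\to E/P_J$ for all $J$. Let $\Ap(Y)$ be the $X$-scheme of apartments in the trivial bundle. The stack of Higgs bundles with cover $Y$ is $\Higgs_Y=[\Ap(Y)/G]$.

\section{$\Higgs_Y$ is a gerbe}

\subsection{}
Suppose first that the derived group of $G$ is simply connected. For generically unramified $Y$, let $\cT_Y$ be the schematic closure in $\Res_{Y/X}T$ of the scheme of $W$-equivariant maps $Y^\circ\to T$. Its sections over $X$ are the $W$-equivariant maps $Y\to T$.

\begin{prop}\label{band}
The scheme $\cT_Y$ is flat over $X$.
\end{prop}

Hence $\cT_Y$ is a subgroup scheme, and it commutes with base change between generically unramified covers. By Theorem \ref{cam} it is defined over $\Cam$, and so for every cameral cover.

For general $G$, choose a central extension $G'\to G$ by a split torus $Z$, such that the derived group of $G'$ is simply connected. Let $\cT'_Y$ be the group just defined for $G'$, and put $\cT_Y=\cT'_Y/Z$.

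\begin{thm}\label{first}
For every $G$, and every cameral cover $Y$ of any scheme $X$, the stack $\Higgs_Y$ is a gerbe banded by $\cT_Y$. It has objects \'etale locally on $X$. It is induced from the gerbe for $G'$ by $\cT'_Y\to\cT_Y$.
\end{thm}

Thus a class in $H^2(X,\cT_Y)$ obstructs the existence of a Higgs bundle with cover $Y$. When it vanishes, the isomorphism classes form a torsor under $H^1(X,\cT_Y)$.

\section{The main result}

In this section the derived group of $G$ is simply connected. We will refer to the hypothesis
\[(\dagger)\qquad G\text{ has no factor of type }G_2,\text{ or }2\text{ is invertible on }X.\]

\subsection{}
Let $Y$ be generically unramified. Let $u_{\pm i}$ be the root subgroups, and put $n_i=u_i(1)u_{-i}(-1)u_i(1)$. An object of $\Higgs'_Y(X)$ is a $T$-bundle $\cL$ on $Y$, with an extension of the $T$-action on $\cL|_{Y^\circ}$ to an $N$-action covering the $W$-action. It must satisfy two conditions. Locally on $X$, choose a section $\ell$ of $\cL$ and define $\tau_i:Y^\circ\to T$ by
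\[\ell(y)=\ell(ys_i)\,\tau_i(y)\,\check\alpha_i(f_i(y))\,n_i .\]
We require that
\begin{enumerate}
\item $\tau_i$ extends to $Y$;
\item $\lambda\circ\tau_i=1$ on $D_i$ whenever $\pri\lambda i=0$.
\end{enumerate}
Neither condition depends on $\ell$ or $x_i$. The factor $\check\alpha_i(f_i)$ is the twist of \cite{DG}, and the use of $N$ in place of $W$ is their shift. Up to conventions, this is their category in the form they give for primitive coroots.

\begin{thm}\label{second}
Let $Y$ be generically unramified. The assignment $(E,\iota)\mapsto\iota^*(E/[B,B])$ defines a fully faithful functor
\[\Upsilon:\Higgs_Y(X)\to\Higgs'_Y(X).\]

(a) It is an equivalence if $Y$ is transversal.

(b) It is an equivalence if $(\dagger)$ holds.

(c) For $G=G_2$ there is a generically unramified cover in characteristic $2$ for which it is not an equivalence.
\end{thm}

Here $[B,B]$ stands for the unipotent radical of $B$. Part (a) applies to every noetherian scheme flat over $\Cam$. It therefore determines the universal gerbe, from which all others are pulled back.

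\subsection{Variant: arbitrary covers}\label{variant}
Write $\Lambda=\Lambda^W\oplus\bigoplus\ZZ\omega_i$, with $\pri{\omega_i}j=\delta_{ij}$. Let $\mathbf{Ab}$ be the stack over $\Cam$ which classifies:
\begin{itemize}
\item line bundles $L_\lambda$ on $X$, for $\lambda$ in a basis of $\Lambda^W$;
\item line bundles $L_{\omega_i}$ on $Y_{I\setminus i}$;
\item isomorphisms $\det q_{i*}L_{\omega_i}\simeq L_{\omega_i+s_i\omega_i}$ on $Y_i$.
\end{itemize}
The last right-hand side is a tensor product of the bundles attached to weights orthogonal to $\check\alpha_i$. A Higgs bundle gives such data, because sections of $L_{\omega_i}$ on an $i$-line restrict isomorphically to an $i$-panel.

Let $\cG\subset\Res_{Y/X}T$ be the smooth group of those $t$ with $\lambda(t)\in A_i$ whenever $\pri\lambda i=0$. Define
\[h:\cG\to\cG':=\prod_i\Res_{Y_i/X}\Gm,\qquad h_i(t)=\frac{\on{Nm}_{A/A_i}\omega_i(t)}{(\omega_i+s_i\omega_i)(t)} .\]

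\begin{thm}\label{third}
Assume $(\dagger)$. For every cameral cover, $\cT_Y=\ker h$. The map from the stack of all Higgs bundles to $\mathbf{Ab}$ is a closed embedding. Its image is the schematic closure of the locus given by $N$-bundles.
\end{thm}

When $2$ is invertible we have $A_i=A^{s_i}$. Then $\cT_Y$ is simply the scheme of $W$-equivariant maps $Y\to T$, even at the torsion primes $3$ and $5$.

\part{Basic examples}

\section{Some basic cases}

\subsection{The unramified case}\label{unram}
If all $D_\alpha$ are empty, then $Y$ is a $W$-torsor, by Proposition \ref{inertia} below. Suppose it is trivial. An apartment is then a family of Borel subgroups $B_w$, with $B_w$ and $B_{ws_i}$ in relative position exactly $s_i$. So $B_1$ and $B_{w_0}$ are opposite, and they determine all the others, by uniqueness of galleries of a given reduced type. Hence $\Ap(Y)=G/T$, and unramified Higgs bundles are the same as $N$-bundles $E_N$. The $T$-bundle $\iota^*(E/[B,B])$ is $E_N\to Y$.

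\subsection{The functor $\Upsilon$}
This gives the $N$-action over $X^\circ$. To check conditions (1) and (2), work locally on $Y_i$, and trivialize the $P_i$-bundle so that $\iota=u_i(x_i)B$. Take $\ell=u_i(x_i)$. The identity
\[u_i(f)\,u_{-i}(-f^{-1})=u_{-i}(f^{-1})\,\check\alpha_i(f)\,n_i\]
in $SL(2)$ shows that $\tau_i=1$.

\subsection{Regular elements}
Call $x\in\gf$, or $x\in G$, \emph{regular} if its fixed scheme $\cB^x$ is finite. The sum $e$ of the negative simple root vectors is regular in every characteristic: by the Bruhat decomposition, $\cB^e$ has a single point.

\begin{prop}\label{regular}
For a family of regular elements, $\cB^x$ with the quotients $\cP_i^x$ is a cameral cover, and $\cB^x\subset\cB$ is an apartment.
\end{prop}

\begin{proof}
Take $X=\gf^{reg}$ over $\ZZ$. Then $X$ and $Y=\cB^x$ are smooth over $\ZZ$, so $Y\to X$ is finite flat of degree $|W|$. Over $Y_i=\cP_i^x$, the scheme $Y$ is the zero scheme of a fiberwise nonzero vector field on the $i$-lines. So we have a panel structure and an apartment. Let $v:Y\to\tf$ be the usual map. The derivative of the vector field is $\pm\alpha_i(v)$, so $f_i=\alpha_i(v)$ up to a unit.

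On the dense regular semisimple locus, $Y$ is a $W$-torsor and $v$ is equivariant. Hence $W$ acts on $Y$. The different of $Y/X$ is generated by the Jacobian $d=\prod_{\beta>0}\beta(v)$. For an $R$-basis $a_n$ of $A$, the discriminant $\det(w(a_n))^2$ is therefore $d^{|W|}$, up to a unit. The operators $\pa_w$ are triangular in the elements of $W$. Their diagonal entries are, up to units, the products of the $\beta(v)^{-1}$ over the inversions $\beta$ of $w$. Each positive root is an inversion of half of $W$, so $\det(\pa_w(a_n))$ is a unit. By \ref{basis} and density, (C1) and (C2) hold.

In (C3) we have $\pri{-\alpha_i}j=1$. So $x$ acts on the sections of $L_{-\alpha_i}$ over a $j$-line as multiplication by $-\alpha_i(v)$ on the $j$-panel. If the panel lay in $D_i$, then $x$ would fix the whole line, contrary to regularity.

For $G^{reg}$, replace $\beta(v)$ by $\beta(v)-1$, where now $v:Y\to T$.
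\end{proof}

\part{Basic structure results}

\section{The structure of a cameral cover}\label{structure}

\subsection{Proof of Proposition \ref{action}}
By \eqref{leib}, $\pa_wa\equiv s_{i_1}\cdots s_{i_l}(a)\pa_w$ modulo $\cH_{<w}$. Since $\cH_w/\cH_{<w}$ is free of rank one, this automorphism depends only on $w$. So $W$ acts.

Let $w\alpha_i=\alpha_j$, so that $u=ws_i=s_jw>w$. Let $M$ be the quotient of $\cH_u$ by the $\cH_v$ with $v<u$, $v\ne w$. Both $\cH_{<w}\cH_i$ and $\cH_j\cH_{<w}$ map to zero in $M$. It has the two left bases $\{\pa_w,\pa_w\pa_i\}$ and $\{\pa_w,\pa_j\pa_w\}$. For $a\in A_i$, the first shows that $ma=w(a)m$ for all $m\in M$. Taking $m=\pa_j\pa_w$ gives $\pa_jw(a)=0$. This, with the same statement for $w^{-1}$, proves (a).

For (b), identify $\End_R(A)$ with the $A$-dual of $A\otimes_RA$ by
\begin{equation}\label{pairing}
\langle D,a\otimes b\rangle=aD(b).
\end{equation}
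The ring generated by the $\cH_j$, $j\in J$, is a sub-bimodule and a direct summand of rank $|W_J|$. It is therefore dual to a reflexive transitive relation $\Gamma\subset Y\times_XY$, locally free of degree $|W_J|$ over the first factor. If $(y,y')\in\Gamma$, then $\Gamma_{y'}\subset\Gamma_y$, and equality holds by degree. So $\Gamma$ is a finite locally free equivalence relation. By \cite[Exp.~V, 4.1]{SGA}, the quotient $Y_J$ exists, $Y\to Y_J$ is finite locally free, and $\Gamma=Y\times_{Y_J}Y$. This is (b). \qed

\subsection{}\label{simple}
Over $k$, (C2) says that $A$ has no nonzero proper ideal stable under all $\pa_i$. In particular $W$ is transitive on the points of $Y$. It also follows that a map of cameral covers which is an isomorphism on panels is an isomorphism: on geometric fibers, its kernel is such an ideal.

\begin{lem}\label{schubert}
In (a) and (b), let $R=k$ and $y\in Y(k)$.

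(a) There is a basis $\delta_w$ of $A^*$, with $\delta_w\equiv\ev_y\pa_w$ modulo terms of smaller length, whose dual basis $\sigma_w$ has the following property. For every $J$, $A_J$ is spanned by the $\sigma_w$ with $ws_j>w$ for all $j\in J$.

(b) Put $\int=\delta_{w_0}$. The form $\int ab$ is nondegenerate, and $A_J^\perp=\sum_{j\in J}A_j$.

(c) Over any base, if $I$ is an orthogonal union $I'\sqcup I''$, then $Y$ is the product of the cameral covers $Y_{I''}$ for $M_{I'}$ and $Y_{I'}$ for $M_{I''}$.
\end{lem}

\begin{proof}
The $\ev_y\pa_w$ form a basis of $A^*$. Those with a word ending in $i$ form a basis of the annihilator of $A_i$. We construct $\delta_w$ by induction on length, so that it kills $A_i$ whenever $ws_i<w$.

Use (C1) to write one longest word in $\pa_i,\pa_j$ in terms of the other and of shorter words. There is no constant term, as one sees by applying both sides to $1$. Collecting the words that end in $i$ gives an operator with longest leading term which kills $A_i+A_j$. So for any two descents $i,j$ of $w$, possibly equal, there is a functional
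\[\delta^{ij}=\ev_y\pa_w+\sum_{\ell(v)<\ell(w)}c^{ij}_v\delta_v\]
killing $A_i+A_j$. If neither $i$ nor $j$ is a descent of $v$, then $c_v^{ii}=c_v^{ij}=c_v^{jj}$, because $\delta^{ii}-\delta^{ij}$ kills $A_i$ and $\delta^{jj}-\delta^{ij}$ kills $A_j$. Let $c_v$ be this common value, or zero if every descent of $w$ is a descent of $v$. Then $\delta_w=\ev_y\pa_w+\sum c_v\delta_v$ proves (a).

For each $i$, the functional $\int$ factors through $\pa_i$, and $\pa_i\cH_i=\pa_iA$. So the functionals $\int(a\,\cdot\,)$ form a nonzero right $\End(A)$-submodule of $A^*$, hence all of it. Now $A_i\subset A_i^\perp$, with equality by dimension. This gives (b).

In (c), $A_{I''}$ is spanned on geometric fibers by the $\sigma_w$ with $w\in W_{I'}$. These pair perfectly with the $\ev_y\pa_w$, $w\in W_{I'}$. So $A_{I''}$ maps isomorphically to each fiber of $A$ over $A_{I'}$, and $A=A_{I''}\otimes_RA_{I'}$. The panel structures agree by rank, and the axioms descend to the factors.
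\end{proof}

\begin{prop}\label{inertia}
Let $R$ be strictly henselian, and let $Y'=\Spec A'$ be the component of $Y$ with closed point $y$. Then $\Phi_y=\{\alpha: y\in D_\alpha\}$ is a closed subsystem of $\Phi$, and the stabilizer $W_y$ of $y$ is its Weyl group. With the double covers attached to the simple roots $\Delta_y$ of $\Phi_y\cap\Phi^+$, the scheme $Y'$ is a cameral cover for $\Phi_y$.
\end{prop}

\begin{proof}
We have $\alpha\in\Phi_y$ exactly when $s_\alpha\in W_y$, and $A'$ has rank $|W_y|$. The set $\Phi_y$ is stable under its reflections. If it is not closed, it contains two short roots whose sum is a long root outside it. After translating $y$, they are $-\alpha_i$ and $s_j\alpha_i$, with $i,j$ as in (C3). Then the $j$-panel $\{y,ys_j\}$ is reduced and lies in $D_i$, a contradiction.

Let $\epsilon$ be the idempotent of $Y'$, and put $W^y=\{v:v^{-1}\Delta_y\subset\Phi^+\}$. For $v\in W^y$,
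\begin{equation}\label{walk}
\epsilon v\cH_i=\begin{cases}\epsilon\cH_\gamma v&\text{if }\gamma=v\alpha_i\in\Phi_y,\text{ and then }\gamma\in\Delta_y;\\
A'v+A'vs_i&\text{otherwise, and then }vs_i\in W^y.\end{cases}
\end{equation}
So $\epsilon\End_R(A)=\sum_{v\in W^y}\cH'v$, where $\cH'$ is generated by $A'$ and the $\epsilon\cH_\gamma$, $\gamma\in\Delta_y$.

We check (C1) for $\gamma,\gamma'\in\Delta_y$. Translating $y$ and using Proposition \ref{action}(b), we may assume that $I=\{i,j\}$ and $\gamma=\alpha_i$. Then $W_y$ is dihedral, of order $2m'$ say, and so is generated by its reflections. The set $W^y$ is an arc of $d=m_{ij}/m'$ chambers between the walls of $\gamma$ and $\gamma'$. Expand $\epsilon\End_R(A)=\epsilon\cH_i\cH_j\cdots$ by \eqref{walk}. A factor $\cH_{\gamma'}$ cannot appear before step $d+1$, and factors for different walls are at least $d$ steps apart. Hence $\End_R(A')=\epsilon\cH_\gamma\cH_{\gamma'}\cdots$, with $m'$ factors. By symmetry the other product is also $\End_R(A')$.

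Thus, in any rank, $\cH'$ is spanned over $A'$ by $|W(\Phi_y)|$ elements. On the closed geometric fiber, $A'$ is local, so it has a unique maximal proper $\cH'$-submodule. The elements of $W_y\cap W^y$ normalize $\cH'$, and with it they generate $\End(A')$. So this submodule is zero. By Burnside's theorem and Nakayama's lemma, $\cH'=\End_R(A')$, and hence $W_y=W(\Phi_y)$. Finally, a multiple bond of $\Delta_y$ is $W$-conjugate to one of $I$, so (C3) is inherited.
\end{proof}

\begin{prop}\label{graded}
Let $R=k$, and suppose that $Y$ has a single point. Let $F^n\subset A$ be the span of the $\sigma_w$ with $\ell(w)\ge n$.

(a) The Rees algebra of $F$ is a cameral cover of $\mathbb A^1$.

(b) Its special fiber $\Spec\gr A$ is isomorphic to $\cB^e$ as a cameral cover.

(c) For suitable $x_i$, there is a ring map from polynomials in the fundamental weights to $\gr A$ which sends $\alpha$ to the symbol of $f_\alpha$, and intertwines the usual divided differences with the symbols of the $\pa_\alpha$.
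\end{prop}

\begin{proof}
Take $x_i=\sigma_{s_i}$. An element of the maximal ideal lies in $F^{n+1}$ exactly when all its $\pa_i$ lie in $F^n$. The formula
\begin{equation}\label{leib2}
\pa_i(ab)=\pa_i(a)b+a\pa_i(b)-f_i\pa_i(a)\pa_i(b)
\end{equation}
gives $F^pF^q\subset F^{p+q}$, by induction on $p+q$. The Rees algebra is free on $1,t^{-1}x_i$ over that of $A_i$, and the operators $t^{\ell(w)}\pa_w$ have the basis property at $t=0$. Condition (C3) says that $\pa_jf_i(y)\neq0$, and this persists. So (a) follows from \ref{basis}.

Now consider any graded cameral algebra, with $k$ in degree zero and the $x_i$ in degree one. Both $\gr A$ and $\cO(\cB^e)$ are of this kind, the latter being graded by $\check\rho$. We can arrange that $\pa_jx_i=\delta_{ij}$. Fix $i\ne j$, and put $a=-\pa_jf_i$, $b=-\pa_if_j$.

By homogeneity, the two longest words in $\pa_i,\pa_j$ differ by a nonzero scalar $c$. Commute this relation with an element of degree one. In degree one we get $\pa_{i_1}s_{i_2}\cdots s_{i_m}=c\,\pa_j$, for the alternating word of length $m=m_{ij}$ ending in $i$. There is a similar equation with $i,j$ exchanged. In degree one $\pa_is_i=-\pa_i$ and $\pa_js_i=\pa_j+a\pa_i$, so these equations give:
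\[\begin{array}{lll}
m=2:&a=b=0,&c=1;\\
m=3:&ab=1,&c=b;\\
m=4:&a(ab-2)=0,&c=ab-1;\\
m=6:&a(ab-1)(ab-3)=0,&c=(ab)^2-3ab+1.
\end{array}\]
On a multiple bond, $a\neq0$ for $\alpha_i$ short, by (C3). The Dynkin diagram is a forest, so we can rescale the $x_i$ to get $a=1$ on every bond. Then $\pa_jf_i=\pri{\alpha_i}j$ and $c=1$, unless $m=6$ and $b=1$.

In that case we may assume $I=\{1,2\}$. We have $\pa_1x_1^2=x_2$, $\pa_2x_2^2=x_1$ and $x_2^3=0$. By Lemma \ref{schubert}, there is $u\in A_2$ of degree $3$ with $\pa_1u=x_2^2$, and $A_2$ vanishes in degree $6$. So $0=\pa_1(u^2)=2ux_2^2$. But $\pa_2\pa_1\pa_2(ux_2^2)=-x_1^2\neq0$. Hence $2=0$ in $k$, and $b=3$ after all.

So the $\pa_i$ satisfy $\pa_i^2=0$ and the braid relations. Any two of our graded algebras are therefore related by a unique linear isomorphism commuting with $\ev$ and the $\pa_i$. It preserves the $f_i$, and by \eqref{leib2} and induction on degree it is multiplicative. This proves (b). The map $\omega_i\mapsto x_i$ proves (c).
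\end{proof}

\subsection{}\label{powers}
We record two computations with divided differences, in rank two with $\alpha_1$ short. In type $B_2$ we have $\pa_2\pa_1\omega_1^2=1$. In type $G_2$ the word of length $n$ ending in $1$ sends $\omega_1^n$ to $1,1,2,2,2$ for $n=1,\dots,5$. Moreover $s_1\omega_1+s_2s_1\omega_1=\omega_1$, and $s_1\omega_1\cdot s_2s_1\omega_1$ differs from $\omega_1^2$ by an invariant, which maps to zero in $\gr A$.

\section{Sections of line bundles on an apartment}

\begin{lem}\label{kernel}
Let $\iota:Y\to\cB$ be an apartment over a local ring $R$. Let $\lambda$ be dominant with stabilizer $W_K$, and let $V$ be a $G$-stable lattice in the irreducible representation of highest weight $\lambda$. Then the image of $V\otimes R\to H^0(Y_K,L_\lambda)\simeq A_K$ contains an ideal $\af$ such that $\af A$ contains
\[g=\prod_{\beta\in\Phi^+\setminus\Phi_K}f_\beta^{\pr\lambda\beta-1}.\]
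\end{lem}

\begin{proof}
A point of $\cB$ determines a highest weight quotient of $V$ and a lowest weight line in $V$. Pairing them gives a section of a line bundle on $\cB\times\cB$. It restricts to an element $\kappa\in A_K\otimes A_{K'}$, where $K'=-w_0K$. Let $\af$ be the set of contractions of $\kappa$ with linear functionals on the second factor. It lies in the image of $V\otimes R$.

Let $w=w_Kw_0$, the longest of the minimal representatives for $W/W_{K'}$. Its inversions $\beta_n=s_{i_1}\cdots s_{i_{n-1}}\alpha_{i_n}$ are the roots of $\Phi^+\setminus\Phi_K$. The pairing \eqref{pairing} with an element of $\cH_v$ factors through the scheme of galleries
\[Y\times_{Y_{i_1}}Y\times\cdots\times_{Y_{i_l}}Y\ \ni\ (y_0,\dots,y_l)\]
of type $v$. Our section vanishes on pairs in relative position $<w$. So $\cH_{<w}$ kills $\kappa$.

On the Bott--Samelson variety of type $w$, the section vanishes exactly along the divisors where the $n$th step is stationary, with multiplicities $\langle\lambda,\check\beta_n\rangle$. This is Chevalley's formula \cite{De2}. On our scheme of galleries, these divisors have the equations $t_n=x_{i_n}(y_n)-x_{i_n}(y_{n-1})$. The ideal of the locus $y_n=y_{n-1}s_{i_n}$ kills $t_n$. So on multiples of $t_1\cdots t_l$, the function $t_n$ acts as $-f_{\beta_n}(y_0)$. Hence $\kappa$ pulls back to a unit times $g(y_0)\,t_1\cdots t_l$, and $\langle\pa_w,\kappa\rangle$ is a unit times $g$. This shows $g\in\af A$.

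For $a\in A_{K'}$, the element $\kappa\cdot(1\otimes a-w(a)\otimes1)$ is killed by $\pa_v$ for every minimal representative $v$. It is killed by the other $\pa_v$ too, if we take words ending in $K'$. So it is zero. Thus $\af$ is a module over $w(A_{K'})=A_K$.
\end{proof}

\begin{cor}\label{onto}
The map $H^0(\cB,L_\lambda)\otimes R\to H^0(Y_K,L_\lambda)$ is onto for every dominant $\lambda$ in type $A_1\times A_1$, and for positive multiples of a fundamental weight in types $A_2$ and $B_2$.
\end{cor}

\begin{proof}
We may take $R=k$. For minuscule $\lambda$ we have $g=1$. We pass to multiples by multiplying by a section which is nowhere zero on $Y$. Type $A_1\times A_1$ follows from Lemma \ref{schubert}(c).

There remains $\lambda=\omega_2$ in type $B_2$, with $\alpha_1$ short. Trivialize $L_{\omega_1}$ on $Y_2$, so that $H^0(Y_1,L_{\omega_2})=\Lambda^2_{A_1}A=A/A_1$. By the minuscule case, the image contains the elements $1\wedge a$ for $a\in A_2$. These form the hyperplane $\ker\int$, which contains no nonzero $A_1$-submodule, by Lemma \ref{schubert}(b). The image also contains $\af\cdot A/A_1$. This is nonzero, since $g=f_\gamma$ for a short root $\gamma$, and $f_\gamma\ne0$ by (C3).
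\end{proof}

\section{Deformations of apartments}

\begin{thm}\label{smooth}
For every cameral cover, $\Ap(Y)$ is smooth over $X$.
\end{thm}

By Lemma \ref{schubert}(c), we may assume that $G$ is simple and simply connected. Fix an apartment over $k$. Let $\Omega_J$ be the space of sections over $Y_J$ of the cotangent bundle of $\cP_J$. All these spaces lie in $\Omega:=\Omega_\emptyset$. For $i\neq j$ and $\eta\in\Omega_{ij}$, call $\xi_i=\eta$, $\xi_j=-\eta$ an \emph{elementary relation}.

\begin{prop}\label{syz}
Every relation $\sum\xi_i=0$ with $\xi_i\in\Omega_i$ is a sum of elementary ones.
\end{prop}

\subsection{Proof of Theorem \ref{smooth}}
Consider an extension of Artin local rings with kernel $k$, a cameral cover over the larger ring, and an apartment over the smaller one. Lift the maps $Y_J\to\cP_J$, $|J|\le2$, arbitrarily. The two resulting maps $Y\to\cP_J$ differ by some $c_J\in H^0(Y,T\cP_J)$, computed on the closed fiber. We need $c\in H^0(Y,T\cB)$ whose image is congruent to $c_i$ modulo $H^0(Y_i,T\cP_i)$, for each $i$.

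By Lemma \ref{schubert}(b), the class of $c_i$ is the same as the functional $\int\langle c_i,\cdot\rangle$ on $\Omega_i$. On $\Omega_{ij}$ it equals $\int\langle c_{ij},\cdot\rangle$, because the difference is given by a section over $Y_i$. By Proposition \ref{syz}, these functionals extend to a single functional on $\Omega$. This is the required $c$. \qed

\medskip
The rest of this section proves Proposition \ref{syz}. Until \ref{g2}, the type is not $G_2$.

\subsection{A filtration}
A subset $\Psi\subset\Phi^+$ is \emph{upper} if it contains, with a root, all larger roots in the dominance order. It defines $\Omega^\Psi\subset\Omega$, with graded pieces $H^0(Y,L_{-\beta})$, $\beta\in\Psi$.

Choose a reduction to $M_J$ over $Y_J$. It splits $\Omega_J$ into pieces $V_\Sigma$, indexed by the classes $\Sigma$ of $\Phi^+\setminus\Phi_J$ modulo $\ZZ\Phi_J$. The piece $V_\Sigma$ comes from the space of sections of $L_{-\beta_0}$ on the flag scheme of $M_J$, where $\beta_0$ is the lowest root of $\Sigma$. Indeed, the dual representation is irreducible over $\mathbb Q$, and its roots of a given length are $W_J$-conjugate \cite{ABS}. A short root vector is obtained from a long one with structure constant $\pm1$. So this dual is a Weyl module.

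For $J=\{j\}$, the classes are root strings, and $V_\Sigma$ consists of binary forms of degree $|\Sigma|-1\le2$. The components of a form in $\Omega$ are its Taylor coefficients at the points of $Y$. Let $Q_j$ be the quadratic form defining the $j$-panel. Define $F^\Psi\Omega_j\subset\Omega^\Psi$ as the sum over $\Sigma$ of the spaces of forms divisible by $Q_j^{|\Sigma\setminus\Psi|}$. This does not depend on the reduction: on the universal family of divisors of degree two and of reductions, $f_j$ is not a zero divisor, and the formula describes $\Omega_j\cap\Omega^\Psi$.

For $\beta$ minimal in $\Psi$, the quotient $\gr_\beta\Omega_j=F^\Psi\Omega_j/F^{\Psi\setminus\beta}\Omega_j$ is as follows:
\begin{itemize}
\item zero, if $\pri\beta j>0$;
\item all of $H^0(Y,L_{-\beta})$, if $\pri\beta j<0$;
\item $H^0(Y_j,L_{-\beta})$, if $\beta$ is alone in its string;
\item $A_jQ_j$, if $\beta$ is the middle of a string of three roots.
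\end{itemize}

\begin{lem}\label{lift}
Let $\beta$ be minimal in $\Psi$, let $\pri\beta i<0$, and let $j\ne i$. Then $\Omega_{ij}\cap F^\Psi\Omega_i\cap F^\Psi\Omega_j$ maps onto $\gr_\beta\Omega_j$.
\end{lem}

\begin{proof}
We may assume $\pri\beta j\le0$. Then $\beta$ belongs to a class $\Sigma$ for $J=\{i,j\}$. We work in $V_\Sigma$, over $Y_J$. Note that $\beta-\alpha_i$ is not a root.

Suppose that $\beta-\alpha_j$ is not a root either. Then $\beta=\beta_0$ and $\Sigma\subset\Psi$. The roots $\beta,\alpha_i,\alpha_j$ form a Dynkin diagram, so $\pri\beta j=0$ if $i$ and $j$ are adjacent. Corollary \ref{onto} gives the claim.

Otherwise $\beta$ is the middle of its $j$-string. Then $\beta$ and $\alpha_j$ are short, $\pri\beta i=-1$, and $\beta_0=\beta-\alpha_j$. If $m_{ij}=2$, then $V_\Sigma=H^0(\cO(1))\otimes H^0(\cO(2))$, and $H^0(\cO(1))\otimes Q_j$ provides the lifts.

If $m_{ij}>2$, then $\beta_0,\alpha_j,\alpha_i$ form a diagram of type $C_3$. So $J$ has type $A_2$, and $V_\Sigma=\on{Sym}^2U$, with $U=H^0(L_{\omega_j})\simeq A_i$ by Corollary \ref{onto}. All roots of $\Sigma$ except $\beta_0$ lie in $\Psi$, so any conic vanishing on $Y$ lies in both filtrations. By Lemma \ref{schubert}(a) we may take $x_j\in A_i$. For $a,b\in U$, the conic $a\cdot(x_jb)-(x_ja)\cdot b$ vanishes on $Y$. Its restriction to the $j$-lines is $\det(a,b)Q_j$, the determinant being taken in $A=A_j\oplus A_jx_j$. These determinants span $A_j$, by Corollary \ref{onto} for $\Lambda^2U=H^0(L_{\omega_i})$.
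\end{proof}

\subsection{Reduction to the top roots}
Let $\theta$ be the highest root and $\theta'$ the dominant short root, equal to $\theta$ in simply laced types. Let $\Theta$ and $S$ be the sets of simple roots orthogonal to $\theta$ and to $\theta'$ respectively. Put $\Psi_0=\{\beta\ge\theta'\}$.

Suppose that all $\xi_j$ lie in $F^\Psi\Omega_j$, with $\Psi\supsetneq\Psi_0$. Choose $\beta$ minimal in $\Psi\setminus\Psi_0$. It is not dominant, so $\pri\beta i<0$ for some $i$. By Lemma \ref{lift}, we can subtract elementary relations to put $\xi_j$ in $F^{\Psi\setminus\beta}\Omega_j$ for all $j\ne i$. The relation then forces the same for $i$. Thus we reach $\Psi=\Psi_0$.

In simply laced types we now have $\xi_j\in H^0(Y_j,L_{-\theta})$ for $j\in\Theta$, and the other $\xi_j$ vanish. The bundle $L_{-\theta}$ descends to $Y_\Theta$, where it is trivial. Lemma \ref{schubert}(a) finishes the proof.

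\subsection{Types $B_n$, $C_n$, $F_4$}
Here $S=I\setminus\{s\}$ for some $s\in\Theta$. Put $K=S\cap\Theta$. The roots with maximal coefficient of $\alpha_s$ include $\Psi_0$. They define a subbundle $V$ of the cotangent bundle on $Y_S$, and $\xi_j\in H^0(Y_j,V)$ for $j\in S$.

We have $\gr_{\theta'}\Omega_s=0$. Each root of $\Psi_0$ other than $\theta',\theta$ pairs negatively with some $\check\alpha_i$, $i\in S$. So by Lemma \ref{lift} we can arrange that $\xi_s\in H^0(Y_s,L_{-\theta})$, keeping the other $\xi_j$ in $V$. Trivialize $L_\theta$ on $Y_\Theta$, and regard $\xi_s$ as an element $\phi\in A_s$.

It suffices to prove that $\int\phi A_K=0$. For then Lemma \ref{schubert} gives $\phi\in A_s\cap\sum_{j\in K}A_j=\sum_{j\in K}A_{sj}$, and elementary relations remove $\xi_s$. What remains is a relation among the $H^0(Y_j,V)$, $j\in S$, where $V$ is trivial on $Y_S$. Lemma \ref{schubert}(a) applies to it.

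We have $\int\phi A_\Theta=0$, since $A_\Theta\subset A_s$. Pairing the relation with a section of $V^*$ over $Y_S$ shows that $\phi$ is also orthogonal to the image of $H^0(Y_S,V^*)\to H^0(Y_K,L_\theta)=A_K$. The only root $\beta\in\Phi_S$ with $\pr\theta\beta=2$ is the short root $\gamma=\theta-\theta'$. So by Lemma \ref{kernel} for $M_S$, the image contains an ideal $\af$ with $f_\gamma\in\af A$. It remains to prove that
\[A_K=A_\Theta+\af .\]

We show that the fibers of $\Spec(A_K/\af)\to Y_\Theta$ have length at most one. The stabilizer of $\gamma$ in $W_\Theta$ is $W_K$. The orbit $O=W_\Theta\gamma$ consists of $2n-2$, $2$ or $6$ short roots, in types $C_n$, $B_n$, $F_4$ respectively. In each case the difference of any two of them is a root in $\Phi_\Theta$.

Let $y\in D_\gamma$. Since $\Phi_y$ is closed, $O\cap\Phi_y$ is a single orbit of $W_y\cap W_\Theta$. Let $r$ be its size. It follows that the fiber of $Y_K\to Y_\Theta$ through the image of $y$ has only one point in the image of $D_\gamma$, and that its local ring $\cO$ there has length $r$.

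For the root system $\Phi_y\cap\Phi_\Theta$, the weight $\gamma$ is minuscule, with $r$ conjugates, and exactly $r-1$ coroots pair positively with it. Its flag variety is therefore $\PP^{r-1}$, with $L_\gamma=\cO(1)$. So a composite of $r-1$ divided differences for this system sends $\gamma^{r-1}$ to $\pm1$. By Propositions \ref{inertia} and \ref{graded}(c), an $A_\Theta$-linear operator on the local ring of $y$ sends $f_\gamma^{r-1}$ to a unit. Hence $\af^{r-1}\cO\neq0$, and $\cO/\af\cO$ has length at most one.

\subsection{Type $G_2$}\label{g2}
Let $\alpha=\alpha_1$ be short and $\delta=\alpha_2$ long, and put $f=f_1$, $x=x_1$. We must show that any $\xi\in\Omega_1\cap\Omega_2$ is zero. Its components at $\alpha$ and $\delta$ vanish. So does the one at $\alpha+\delta$, because $\{\alpha,\alpha+\delta\}$ is a $\delta$-string.

The $\alpha$-string through $\delta$ gives a cubic $c\in A_1[z]$ with $c(x)=c'(x)=0$. So $c=(z-x)(z-x+f)\,l$, where $l=l_0+b(z-x)\in A_1[z]$. Here $b=\pa_1l_0$ and $fl_0=0$. Applying $\pa_1$ to the last equation gives $fb=2l_0$. Therefore
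\[c=3l_0(z-x)^2+b(z-x)^3 .\]
The component $3l_0$ at $2\alpha+\delta$ is a section of a line bundle on $Y_2$, and it is killed by $f$. By (C3) it kills the faithful $A_2$-module $A/A_2$, so it is zero. If $3\ne0$ in $k$, then $l_0=b=0$. Since $\{3\alpha+\delta,\theta\}$ is a $\delta$-string, $\xi=0$.

In characteristic $3$ we have $f^2b=0$, and $\xi=b\phi_1+a\phi_2$ with $a,b\in A_1$. Here $\phi_1=(z-x)^3$, and $\phi_2$ generates $L_{-\theta}$ over $Y_1$. The rank two bundle spanned by $\phi_1,\phi_2$ has a basis $\psi_1,\psi_2$ over $Y_2$ such that
\[\phi_2=u'(\psi_2-x_2\psi_1),\qquad\phi_1=u\psi_1+v\phi_2,\]
with $u,u'$ units. The condition $\xi\in\Omega_2$ gives $u'(a+bv)=\pa_2(bu)$. Since $\pa_1a=\pa_1b=0$, it follows that $\pa_1\pa_2b$ lies in the ideal $(b,\pa_2b)$. So this ideal is stable under $\pa_1$ and $\pa_2$. It is killed by $(f\cdot s_2f)^2$. By \ref{simple}, we get $b=0$, and then $\xi=0$, provided that $(f\cdot s_2f)^2\ne0$.

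If $Y$ has a single point, the symbol of this element is $\omega_1^4$, which is nonzero by \ref{powers}. Otherwise each $\Phi_y$ is closed and proper, so it contains at most one pair of short roots. Then $f\cdot s_2f$ is a unit at some point. This completes the proof of Proposition \ref{syz}. \qed

\part{Proofs of the main results}

\section{Proof of Theorem \ref{cam}}\label{proofcam}

Call a geometric point $Y$ of $\Cam$ \emph{good} if $\Ap(Y)$ is nonempty and, near $Y$, the stack $\Cam$ is smooth over $\ZZ$ with transversal universal cover. By Theorem \ref{smooth}, this is an open condition. We show that all points are good. Nothing here depends on the isogeny type, so we take $G$ adjoint.

\subsection{Step 1: the cover $\cB^e$}
Let $\cM$ be the stack of cameral covers with an apartment in $\cB$. It is smooth over $\Cam$. Let $m$ be its point $\cB^e\subset\cB$ in characteristic $p$. Near $m$ the apartments are closed embeddings, so $\cM$ is an algebraic space there. By Proposition \ref{regular} and \ref{unram}, $m$ lies in the closure of the unramified locus $G/N$. Hence $\cM\to\Cam$ has relative dimension $|\Phi|$ at $m$. Also, the local ring $\cO$ of $\gf\times\cM$ at $(e,m)$ has dimension at least $1+\dim\gf+|\Phi|$.

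The action of $\gf$ gives a section of the relative tangent bundle of $\cM\to\Cam$ over $\gf\times\cM$. It vanishes at $(x,Y,\iota)$ exactly when $\iota$ factors through $\cB^x$. For regular $x$ this forces $Y\simeq\cB^x$, by \ref{simple}. So the zero scheme is isomorphic to $\gf^{reg}$ near $(e,m)$.

Thus the quotient of $\cO$ by $p$ and $|\Phi|$ further elements is regular of dimension $\dim\gf$. It follows that $\cO$ is regular, and that these elements are part of a regular system of parameters. So $\cM$ and $\Cam$ are smooth over $\ZZ$ at $m$.

The cover of $\gf^{reg}$ is transversal, since $v:Y\to\tf$ is smooth and distinct positive roots are coprime in $\on{Sym}(\ZZ\Phi)$. So our $|\Phi|$ equations, followed by $f_\alpha,f_\beta$, form a regular sequence in the local ring of the universal cover. Regular sequences in a noetherian local ring can be permuted, so the universal cover is transversal near $m$. Thus $\cB^e$ is good in characteristic $p$, and by openness in characteristic zero.

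\subsection{Step 2: covers with one point}
By Proposition \ref{graded}, such a cover specializes to $\cB^e$ in an isotrivial family. So it is good.

\subsection{Step 3: the general case}
Let $Y'$ be the component of $Y$ at $y$. Let $G_y\subset G_k$ be the reductive subgroup with the closed root system $\Phi_y$. By Proposition \ref{inertia} and Step 2, $Y'$ is good for $G_y$. We have $Y=\bigsqcup_{v\in W^y}Y'v$, and the panels of $Y$ are recovered from those of $Y'$ as in \eqref{walk}.

Apply the same construction to a versal deformation of $Y'$. We obtain a deformation of $Y$ with a panel structure. It is cameral by \ref{basis}, since (C1) holds on the dense unramified locus. By Proposition \ref{inertia}, every infinitesimal deformation of $Y$ arises uniquely in this way. So $Y$ and $Y'$ have the same deformation theory, and smoothness and transversality pass to $Y$.

Finally, take an apartment for $Y'$. On $Y'v$, compose it with the map $g(B\cap G_y)\mapsto g\dot vB$ from the flag variety of $G_y$ to $\cB$. If $v\alpha_i\in\Delta_y$, this map embeds the lines of type $v\alpha_i$ as $i$-lines. Otherwise the maps for $v$ and $vs_i$ agree in $\cP_i$ and are disjoint in $\cB$. So we obtain an apartment for $Y$. \qed

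\section{Equivariant $T$-bundles}\label{flat}

\subsection{}
In this section the derived group of $G$ is simply connected, and $Y$ is generically unramified. Call a $W$-equivariant $T$-bundle $\cL_0$ on $Y$ \emph{admissible} if $s_i$ acts trivially on $\lambda(\cL_0)|_{D_i}$ whenever $\pri\lambda i=0$. Call it \emph{locally trivial} if it has equivariant sections fppf locally on $X$.

Any two objects of $\Higgs'_Y(X)$ differ by an admissible bundle, whose equivariant sections are the isomorphisms between them. Conversely, any object can be twisted by an admissible bundle.

We work locally on $X$. Let $\Spec P$ be the closure in $\Res_{Y/X}\cL_0$ of the scheme of equivariant sections over $X^\circ$. The bundle $\cL_0$ has an equivariant section over $\Spec P$.

\begin{prop}\label{trivial}
Let $\cL_0$ be admissible. If $\cL_0$ is locally trivial, or $Y$ is transversal, or $(\dagger)$ holds, then $P$ is faithfully flat over $R$. In particular $\cL_0$ is then locally trivial.
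\end{prop}

Proposition \ref{band} is the case of the trivial bundle.

\subsection{Step 1: the affine nil-Hecke ring}
Let $\cA=\bigoplus_\lambda\cA_\lambda$ be the ring of $\cL_0$, and let $\cA^\circ$ be its localization over $X^\circ$. Then $\cA^\circ=A\otimes_R(\cA^\circ)^W$, and $\End_R(A)$ acts on the first factor. The ring $P\subset(\cA^\circ)^W$ is generated by the coordinates of the elements of $\cA$ in an $R$-basis of $A$. Hence $A\otimes_RP=\widehat\cH\cdot1$, where $\widehat\cH\subset\cA^\circ\rtimes W$ is the ring generated by $\cA$ and the $\cH_i$.

If $\pr\mu\alpha=0$, admissibility says that $\cA_\mu$ is stable under $\pa_\alpha$. So it descends to $A_\alpha$, and has an $s_\alpha$-invariant generator.

The ring $\cA^\circ\rtimes W$ is graded by the extended affine Weyl group $\widehat W=\Lambda\rtimes W$. Coroots are primitive, so every affine reflection has the form $s=t_\lambda s_\alpha t_{-\lambda}$. Put
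\[\cH_s=\cA_\lambda\cH_\alpha\cA_{-\lambda}=A\oplus A\pa_s,\qquad\pa_s=f_\alpha^{-1}(1-\dot s),\]
where $\dot s$ is homogeneous of degree $s$. By the preceding paragraph, $\cH_s$ does not depend on $\lambda$. Conjugation by a generator of $\cA_\lambda w$ permutes the $\cH_s$ as $t_\lambda w$ permutes the reflections.

Suppose that, for all simple affine reflections $s,s'$ whose product has finite order $m$,
\begin{equation}\label{affine}
\cH_s\cH_{s'}\cdots=\cH_{s'}\cH_s\cdots\qquad(m\text{ factors}).
\end{equation}
Then, as in \ref{basis}, $\widehat\cH$ is spanned over $A$ by elements $\pa_u$, $u\in\widehat W$. For $u$ of length zero, $\pa_u$ is a generator of the corresponding $\cA_\lambda w$. So $\widehat\cH\cdot1$ is spanned by the $\pa_u1$, with $u$ minimal in $uW$.

These elements are triangular with respect to the $\Lambda$-grading of $\cA^\circ$, and their leading terms are generators over $X^\circ$. So they are linearly independent. Thus $A\otimes_RP$ is a nonzero free $A$-module, and $P$ is faithfully flat.

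It remains to prove \eqref{affine}. Each side is a free $A$-module on $2m$ alternating words. So the equality can be tested after a faithfully flat base change, and also outside a closed subset of depth at least two.

\subsection{Step 2: locally trivial bundles}
Let $s_\alpha,s_\beta$ be the linear parts of $s,s'$, and put $\Gamma=\langle s_\alpha,s_\beta\rangle\simeq\langle s,s'\rangle$. For the trivial bundle, \eqref{affine} becomes $\cH_\alpha\cH_\beta\cdots=\cH_\beta\cH_\alpha\cdots$. This equality is preserved by base change. By Theorem \ref{cam} we may assume that $Y$ is transversal, and then that no two $D_\gamma$ meet.

Pass to a strict henselization, and multiply on the left by the idempotent $\epsilon$ of a component. If its inertia group meets $\Gamma$ trivially, both sides are $\epsilon A\Gamma$. If it contains $s_\gamma\in\Gamma$, both sides lie in $\epsilon\cH_\gamma\Gamma$, as in \eqref{walk}. All three modules have determinant $f_\gamma^{-m}$ relative to $\epsilon A\Gamma$, so they coincide.

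\subsection{Step 3: transversal covers}
In semisimple rank one, every admissible bundle is locally trivial. Indeed, choose invariant generators of the $\cA_\mu$ for a basis of $\Lambda^W$, and a generator $\ell$ of $\cA_{\omega}$. Then $\ell\cdot s\ell$ differs from the chosen generator of $\cA_{\omega+s\omega}$ by a unit of $R$. Divide $\ell$ by a square root of this unit.

If $Y$ is transversal, then outside a subset of depth two it is \'etale locally trivial or induced from a double cover, by Proposition \ref{inertia}. So \eqref{affine} holds there by Step 2, and hence everywhere.

\subsection{Step 4: the case $(\dagger)$}
After conjugating by $W$, we have $\alpha,\beta\in\Phi_J$ with $|J|=2$. By Step 2, it suffices to trivialize $\cL_0$ equivariantly for $W_J$ over a faithfully flat cover of $Y_J$. So assume that $I=\{1,2\}$ and that $R$ is strictly henselian. We may replace $R$ by faithfully flat local extensions.

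The $\cA_\mu$ with $\mu\in\Lambda^W$ are stable under $\End_R(A)$, so they descend to $X$. We trivialize them and omit them from the notation. Choose an $s_2$-invariant generator $\ell$ of $\cA_{\omega_1}$. In type $A_1\times A_1$, the unit $\ell\cdot s_1\ell$ is $W$-invariant. We divide $\ell$ by its square root, and treat $\omega_2$ in the same way.

Otherwise let $\alpha_1$ be short, let $b$ be the multiplicity of the bond, and put $\rho=s_2s_1$. Use $\ell\cdot s_1\ell$ as the generator of $\cA_{\omega_2}$. The resulting section is equivariant exactly when
\begin{equation}\label{goal}
\rho\ell\cdot\rho^{-1}\ell=\ell^{\,b-2}.
\end{equation}
For $b=1$, divide $\ell$ by a cube root of the invariant unit $\ell\cdot\rho\ell\cdot\rho^{-1}\ell$.

For $b=2,3$, let $\Gamma$ now be the group generated by the long reflections. Let $\nu(\ell)\in(A^\Gamma)^\times$ be the product of the translates of $\ell$ by $\Gamma/\langle s_2\rangle$; there are $b$ of them. We claim that we can arrange $\nu(\ell)=1$. If $b$ is invertible in $R$, take a $b$th root.

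Suppose that the residue characteristic is $b$. We first find $t\in A_2^\times$ such that $\nu(t)$ is not a scalar on the closed fiber. If there were none, every element of $A_2\otimes k$ would satisfy a polynomial of degree $b$ over $k$. If the closed fiber of $Y$ has one point, this is false, since $x_1$ is nilpotent and $x_1^b\ne0$ by \ref{powers}. If it has several, then $A_2\otimes k$ has dimension $2b$ and at least two local factors, by Proposition \ref{inertia}. Their dimensions divide $4b$, so again some element has degree greater than $b$.

The direct summand $R+R\nu(t)$ of $A$ agrees with $A^\Gamma$ over $X^\circ$, so it equals $A^\Gamma$. Thus $\nu:\Res_{A_2/R}\Gm\to\Res_{A^\Gamma/R}\Gm$ is a homomorphism of smooth groups with connected fibers, whose target has relative dimension two. On the closed fiber, its image contains the scalars and a non-scalar. So $\nu$ is surjective and flat there, and the claim follows.

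For $b=2$, the equation $\nu(\ell)=1$ is \eqref{goal}. For $b=3$, $2$ is invertible by $(\dagger)$. Choose a square root $c\in A_2^{w_0}$ of $\ell\cdot w_0\ell$. Then $\nu(c)=\pm1$, and we can take the sign to be $+$. After dividing $\ell$ by $c$, we have $\ell\cdot\rho^3\ell=1$ and $\ell\cdot\rho^2\ell\cdot\rho^4\ell=1$. These imply \eqref{goal}. \qed

\section{Proofs of Theorems \ref{first}, \ref{second} and \ref{third}}

The groups $G$ and $G'$ have the same $\Ap(Y)$, on which $Z$ acts trivially. So Theorem \ref{first} for $G$ follows from the theorem for $G'$. We assume from now on that the derived group of $G$ is simply connected.

\begin{lem}\label{ff}
If $Y$ is transversal, then $\Upsilon$ is fully faithful.
\end{lem}

\begin{proof}
An isomorphism $\Upsilon(E,\iota)\simeq\Upsilon(E',\iota')$ gives an isomorphism of Higgs bundles over $X^\circ$, by \ref{unram}. We must extend it over $X$. The scheme $\on{Isom}(E,E')$ is affine over $X$, so we may remove a subset of depth two, and work \'etale locally. Thus we may assume that $Y$ is induced from an $s_i$-stable double cover $Y'$ of $X$.

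The panels $Y'$ and $Y's_iw_0$ give two parabolic reductions of $E$. They are opposite, because a reduced gallery of type $s_iw_0$ starting in $Y'$ passes through unramified panels only. Their intersection is a reduction to $M_i$, which contains $E_N$'s reduction along $Y'$ over $X^\circ$.

The group $M_i$ is a closed subgroup of $GL(2)\times M_i/[M_i,M_i]$, by means of its two-dimensional representation of highest weight $\omega_i$. The associated vector bundles are the direct image of $\omega_i(\cL)|_{Y'}$, and the $n_i$-invariants in the direct images of the $\lambda(\cL)|_{Y'}$ with $\pri\lambda i=0$. Our isomorphism extends over $X$ on these bundles. So it extends on the $M_i$-bundles. It respects the apartments by density.
\end{proof}

\subsection{Proof of Theorem \ref{first}}
We may assume that $X$ is a scheme smooth over $\Cam$. By Theorem \ref{smooth} and Section \ref{proofcam}, $\Ap(Y)\to X$ is smooth and surjective. So Higgs bundles exist \'etale locally.

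Over $\Ap(Y)\times_X\Ap(Y)$ the cover is transversal, and it carries two tautological Higgs bundles. Their images under $\Upsilon$ are locally isomorphic, by Proposition \ref{trivial}. By Lemma \ref{ff}, so are the Higgs bundles themselves. Hence $\Higgs_Y$ is a gerbe.

Take an apartment over an \'etale cover of $X$. Its orbit map $G\to\Ap(Y)$ is, on each geometric fiber, an orbit map onto a smooth scheme. So it is flat, and the stabilizer $C$ is flat. The action on $\cL$ gives a canonical homomorphism $C\to\cT_Y$. By Lemma \ref{ff}, it is bijective on points with values in flat schemes of finite type over $X$. Both groups are such schemes, by Proposition \ref{band}. So it is an isomorphism. \qed

\subsection{Proof of Theorem \ref{second}(a), (b)}
By Theorem \ref{first}, $\Upsilon$ is a functor out of a gerbe, and it is bijective on automorphism groups over flat $X$-schemes. So it is fully faithful. By Proposition \ref{trivial}, any object of $\Higgs'_Y$ is locally isomorphic to the image of a local Higgs bundle. By descent it lies in the essential image. \qed

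\subsection{Proof of Theorem \ref{third}}\label{proofthird}
First let $Y$ be any generically unramified cover, and let $X'\subset\cG'$ be the schematic image of $h$. The cover induced on $X'$ is generically unramified. Let $(c_i)$ be the tautological point of $\cG'$ over $X'$. Let $s_i$ act on $A[\Lambda]$ over $X'$ by
\[e^{\omega_i}\mapsto c_ie^{s_i\omega_i},\qquad e^\lambda\mapsto e^\lambda\quad\text{if }\pri\lambda i=0 .\]
After pull-back to $\cG$, this is conjugate to the standard action. So the braid relations hold, and we have an admissible bundle $\cL_0$ over $X'$. Its equivariant sections are the $t\in\cG$ with $h(t)=c$. Hence $\Spec P\to X'$ is the map $h:\cG\to X'$.

By Proposition \ref{trivial}, \emph{if $\cL_0$ is locally trivial, then $\cG\to X'$ is faithfully flat.} In that case $\ker h$ is flat, so it equals $\cT_Y$, and $X'=\cG/\cT_Y$.

Under $(\dagger)$ this applies to smooth charts of $\Cam$, with $2$ inverted if there is a factor $G_2$. On such a chart, choose a Higgs bundle locally and trivialize its line bundles. The map to $\mathbf{Ab}$ becomes $[X'/\cG]\to[\cG'/\cG]$, which is a closed embedding. The locus of $N$-bundles is schematically dense in its source. \qed

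\subsection{Proof of Theorem \ref{second}(c)}
Apply the construction of \ref{proofthird} to the cover of $\gf^{reg}_{\mathbb F_2}$ for $G=G_2$. Over $X'$, twist the image of the tautological Higgs bundle by $\cL_0$. If the result came from a Higgs bundle, then $\cL_0$ would be locally trivial, by Theorem \ref{first}. So $\ker h$ would be flat, of relative dimension two. We show that its fiber at $e$ has dimension at least three.

Eliminating $\omega_2(t)$, we have
\[\ker h=\{t\in A_2^\times:\ s_1t\cdot s_2s_1t=t\}.\]
Consider $\cB^e$ over $\ZZ$. Its Demazure operators satisfy Proposition \ref{graded}(c) over $\ZZ$, because the only rescaling needed there is by a sign, by (C3). So by \ref{powers}, $A_2$ has the basis
\[1,\quad z,\quad z^2,\quad z^3/2,\quad z^4/2,\quad z^5/2,\qquad\text{where }z=\omega_1,\ z^6=0 .\]
Also $s_1t\cdot s_2s_1t=t(\zeta z)\,t(\zeta^{-1}z)$, with $\zeta$ a primitive sixth root of unity. For $t=1+az^2+bz^4/2+cz^5/2$, this product is
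\[1-az^2+(2a^2-b)z^4/2+cz^5/2 .\]
It is congruent to $t$ modulo $2A_2$, for all $a,b,c$. \qed

\part{Some applications}

\section{Higgs bundles with values}

\begin{cor}\label{values}
Let the derived group of $G$ be simply connected, and let $K$ be a line bundle on any scheme $X$. A $G$-bundle $E$ with an everywhere regular section $x$ of $\gf_E\otimes K$ is the same as a triple consisting of:

(a) a cameral cover $Y$ of $X$;

(b) a section $v$ of $\on{Lie}(\cT_Y)\otimes K$, such that $\omega_i(v)$ locally generates $A$ over $A_i$ for each $i$;

(c) an object of $\Higgs_Y(X)$.

\noindent The same holds for regular automorphisms of $E$, with $v$ a section of $\cT_Y$.
\end{cor}

\begin{proof}
By Theorem \ref{first}, a section of $\on{Lie}(\cT_Y)\otimes K$ is the same as a section $x$ whose vector field vanishes on the apartment. It acts on the sections of $L_{\omega_i}$ over an $i$-line through $Y$ as multiplication by $\omega_i(v)$. So the condition in (b) says that $x$ fixes no such line pointwise. This holds if $x$ is regular, and then $Y\simeq\cB^x$ by \ref{simple} and Proposition \ref{regular}.

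Conversely, assume the condition, and work at a geometric point. Every point of $\cB^x$ on an $i$-line through $\iota(Y)$ then lies in $\iota(Y)$. If two Borel subgroups are fixed by $x$, so are all those on a minimal gallery between them, since these contain their intersection. Hence $\cB^x(k)=\iota(Y)(k)$, and $x$ is regular. The argument for automorphisms is identical.
\end{proof}

In particular, in every characteristic, $[\gf^{reg}/G]$ and $[G^{reg}/G]$ are gerbes under $\cT_Y$ over the stacks of pairs $(Y,v)$. These stacks take the place of $\tf/W$ and $T/W$.

\subsection{Comparison with the complex case}
Over $\mathbb C$, the universal cameral cover of \cite{DG} pulls back to the cover of $\gf^{reg}$ in Proposition \ref{regular}, along a smooth surjection. So their cameral covers and Higgs bundles are examples of ours. For one of their covers, the resulting morphism of gerbes is an equivalence. Indeed, for $G'$ both bands are the group of $W$-equivariant maps to the torus, by Theorem \ref{third}, and for $G$ both are divided by $Z$.

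A regular element of $G$ whose semisimple part has a root system which is not that of a Levi subgroup gives a cover that is cameral in our sense, but not in theirs.

\begin{cor}
For every $G$ and $Y$, the class of $\Higgs_Y$ in $H^2(X,\cT_Y)$ is killed by $2$.
\end{cor}

\begin{proof}
We may replace $G$ by $G'$. Let $c$ be the pinned automorphism of $G$ which acts on $T$ as $-w_0$. By Proposition \ref{action}(a), $(E,\iota)\mapsto(cE,\ c\circ\iota\circ w_0)$ is an autoequivalence of $\Higgs_Y$. It acts on the band by inversion.
\end{proof}

\end{document}
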